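\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,titlesec}
\titleformat*{\section}{\normalsize\bf}
\titleformat*{\subsection}{\small\bf}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf An ordering of the sharp inequalities\\ behind the relative $\mathbf{q}$-entropy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip

The relative $q$-entropy proposed by Kalogeropoulos rests on sharp inequalities of Lutwak, Yang and Zhang. These are stated on the real line, separately for each moment exponent $p$ and entropic index $\lambda$. We study how they depend on $(p,\lambda)$ on an arbitrary metric measure space, with no curvature assumption. For $\lambda>1$ we prove that the generalized Stam inequality with parameters $(p,\lambda)$ implies the one with parameters $(p',\lambda')$, with no loss in the normalized constant, if and only if $p'\le p$ and $\lambda'\le\lambda$. At fixed $p$ the same criterion holds for all $\lambda\ge n/(n+1)$, where $n$ is the dimension parameter. In particular, the sharp Saint-Venant inequality alone implies the sharp Stam inequalities of every index. Each of these yields a Cram\'er-Rao inequality whose remainder is controlled by the relative $q$-entropy.

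\section{Introduction}

The $q$-entropy \cite{T} is defined for discrete outcomes, and its extension to continuous variables has been disputed \cite{Abe}. Kalogeropoulos \cite{K} proposed to build the relative version on a functional of Lutwak, Yang and Zhang (LYZ) \cite{LYZ}. The evidence for this choice is a trio of sharp inequalities saturated by generalized Gaussians: the moment-entropy, Stam and Cram\'er-Rao inequalities.

Two matters are left unsettled in \cite{K}. The inequalities are stated only on $\mathbb{R}$, and the passage to a general phase space is supported by an appeal to needle decompositions, which need a Ricci curvature bound. Also, each entropic index is treated separately, although an invariance under changes of the index is conjectured. We address both matters by comparing the Stam inequalities with one another on an arbitrary space.

On $\mathbb{R}^n$ these are the sharp Gagliardo-Nirenberg inequalities of \cite{DD,CNV,LLYZ}. Recent work extends them to other entropies on the line \cite{IPT} and studies their rigidity on manifolds \cite{Ch}. The sharp results we know on curved spaces need geometric input. This is an isoperimetric inequality under a curvature condition \cite{BK,BKT}, or a sharp Sobolev inequality on products with Euclidean spaces \cite{BGL,XZ}.

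Two earlier results are closest to ours. Bakry, Coulhon, Ledoux and Saloff-Coste \cite{BCLS} showed that, at a fixed gradient exponent, inequalities of this type are equivalent on general spaces, but with a loss in the constants. Kohler-Jobin \cite{KJ} and Brasco \cite{Br} obtained sharp bounds for the principal frequencies of a Euclidean domain from its torsional rigidity, again at a fixed gradient exponent. We show that when no loss is allowed, the equivalence of \cite{BCLS} is replaced by a strict order. We determine this order completely when the hypothesis has compactly supported extremals.

In Section 2 we define the functionals and state the theorem. In Section 3 we study generalized Gaussians on weighted half-lines and obtain the necessary conditions. In Section 4 we prove the implications and deduce the Cram\'er-Rao inequalities. Section 5 describes what remains undecided.

\section{Relative entropy and Fisher information functionals}

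Let $X$ be a separable, locally compact metric space with a nonzero Borel measure $\nu$ that is finite on compact sets. Weighted Riemannian manifolds, complete or not, are examples. We write
$|\nabla f|(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$, with the value $0$ at isolated points. For probability densities with respect to $\nu$, the R\'enyi entropy and the LYZ relative entropy are
\begin{equation}
H_\lambda[\rho]=\frac{\log\int\rho^\lambda}{1-\lambda},\qquad
\mathcal{R}_\lambda[\rho_1\Vert\rho_2]=\frac1{1-\lambda}\log\frac{\int\rho_1\rho_2^{\lambda-1}}{\Vert\rho_1\Vert_\lambda\Vert\rho_2\Vert_\lambda^{\lambda-1}} .
\end{equation}
At $\lambda=1$ they are the Shannon entropy and the Kullback-Leibler divergence. H\"older's inequality gives $\mathcal{R}_\lambda\ge0$. The associated relative $q$-entropy, with $q=\lambda$, is the increasing function
\begin{equation}\label{Tq}
\mathcal{T}_\lambda=\frac{1-e^{(1-\lambda)\mathcal{R}_\lambda}}{\lambda-1}
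\end{equation}
of $\mathcal{R}_\lambda$. This differs from equation (22) of \cite{K} in the sign of the exponents of $\rho_2$ and $\Vert\rho_2\Vert_q$. The change is needed: when $\rho_1=\rho_2$ is uniform on an interval of length $L$, the expression in \cite{K} equals $(1-L^{2(q-1)/q})/(q-1)$, which is negative for $L>1$.

Fix a real number $n\ge1$. A pair $(p,\lambda)$ is \emph{admissible} if
\[
1<p<\infty,\qquad \lambda>\frac n{n+p},\qquad \lambda\ge1-\frac1n .
\]
Put $P=p/(p-1)$. A \emph{test density} is a probability density $\rho\in C_0(X)$ that is locally Lipschitz on $\{\rho>0\}$ and has finite $H_\lambda[\rho]$. Its generalized Fisher information and Stam quotient are
\begin{equation}
I[\rho]=\int_{\rho>0}\big(\rho^{\lambda-2}|\nabla\rho|\big)^P\rho\,d\nu,\qquad
Q_{p,\lambda}[\rho]=I[\rho]^{1/P}e^{(\lambda-1+1/n)H_\lambda[\rho]} .
\end{equation}

The \emph{model space} is $[0,\infty)$ with the measure $d\nu_0=\omega r^{n-1}dr$, where $\omega=2\pi^{n/2}/\Gamma(n/2)$. For integer $n$ it is the radial part of $\mathbb{R}^n$. On it, the generalized Gaussian is the probability density
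\[
\G(r)\propto\big(1+(1-\lambda)r^p\big)_+^{1/(\lambda-1)},\qquad \G(r)\propto e^{-r^p}\ \text{ if }\lambda=1 .
\]
The quotient $Q_{p,\lambda}$ on the model is invariant under dilations. The normalized Stam constant of $X$ is
\begin{equation}
\kappa_X(p,\lambda)=\inf_\rho\frac{Q_{p,\lambda}[\rho]}{Q_{p,\lambda}[\G]} ,
\end{equation}
the infimum being over test densities. For $n=1$ and $X=\mathbb{R}$, the statement $\kappa_X=1$ is inequality (56) of \cite{K}. The case $\lambda=1$ is the $L^P$ logarithmic Sobolev inequality, and $\lambda=1-1/n$ is the $L^P$ Sobolev inequality.

For $\lambda\ne1$ it is convenient to use the pressure $h=\rho^{\lambda-1}$. Set
\[
N=\frac1{1-\lambda},\qquad g=N-1-\frac np,\qquad \eps=\mathrm{sign}(1-\lambda).
\]
With integrals over $\{\rho>0\}$, put
\begin{equation}
M=\int h^{-N},\qquad Z=\int h^{1-N},\qquad J=\int|\nabla h|^Ph^{-N}.
\end{equation}
Then $|\lambda-1|\,Q_{p,\lambda}$ equals
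\begin{equation}\label{Qt}
\widetilde Q_N(h)=J^{1/P}Z^{(N-n)/n}M^{-g/n}.
\end{equation}
This expression does not change when $h$ is multiplied by a constant, so we drop the normalization $M=1$. Up to a multiple and a dilation, the pressure of $\G$ is $h_0=(1+\eps r^p)_+$.

Formula (\ref{Qt}) also makes sense for $N=0$, $\eps=-1$, with $M=\nu\{h>0\}$. We call this case $\lambda=\infty$. The condition $\kappa_X(p,\infty)\ge1$ is the sharp Saint-Venant inequality: no open set has larger $P$-torsional rigidity than the model ball of the same measure.

We say that $(p,\lambda)$ \emph{implies} $(p',\lambda')$ if $\kappa_X(p',\lambda')\ge\kappa_X(p,\lambda)$ for every $X$. Multiplying the metric by a constant divides every $\kappa_X$ by that constant. So this is the same as saying that the first sharp inequality forces the second on every space.

\medskip\noindent{\bf Theorem.} {\it Let $(p,\lambda)$ and $(p',\lambda')$ be admissible, with $\lambda,\lambda'$ finite.
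\begin{enumerate}
\item[(i)] If $\lambda>1$, then $(p,\lambda)$ implies $(p',\lambda')$ if and only if $p'\le p$ and $\lambda'\le\lambda$.
\item[(ii)] If $\lambda\ge n/(n+1)$, then $(p,\lambda)$ implies $(p,\lambda')$ if and only if $\lambda'\le\lambda$.
\item[(iii)] If $1-1/n<\lambda<1$ and $(p,\lambda)$ implies $(p',\lambda')$, then
\[
p'\le p,\qquad \lambda'<1,\qquad \frac{p'\lambda'}{1-\lambda'}\le\frac{p\lambda}{1-\lambda}.
\]
\item[(iv)] The pair $(p,\infty)$ implies $(p',\infty)$ and every admissible $(p',\lambda')$ with $p'\le p$.
\end{enumerate}
Every implication excluded by (i)--(iii) already fails on a weighted half-line.}

\section{Generalized Gaussians as extremizers}

Let $w$ be continuous and bounded between two positive constants. Let $X_w$ be the half-line with measure $\nu_0$ and metric $dr/w(r)$, so that $|\nabla\rho|=w|\rho'|$ almost everywhere. In this section $\lambda$ is finite. We write $R$ for a random variable with law proportional to $r^p\G\,d\nu_0$. This is also the normalized integrand of $I[\G]$.

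The first lemma is the transport argument of \cite{CNV}, with a weight and with the remainder retained. Define
\[
\Psi(D)=D^{1/n}-1-\frac{D^{1-\lambda}-1}{n(1-\lambda)},
\]
where the fraction means $(\log D)/n$ if $\lambda=1$. Since $n\Psi'(D)=D^{1/n-1}-D^{-\lambda}$, we have $\Psi\ge0$. If $\lambda>1-1/n$, then $\Psi$ vanishes only at $1$.

\medskip\noindent{\bf Lemma 1.} {\it Let $\rho$ be a continuous nonincreasing probability density on $X_w$, locally absolutely continuous in the interior of its support, with $H_\lambda[\rho]=H_\lambda[\G]$. Let $T$ be the increasing map that pushes $\rho\nu_0$ to $\G\nu_0$, and let $D=T'(T/r)^{n-1}=\rho/\G(T)$. Then}
\begin{equation}\label{tr}
\frac{Q_{p,\lambda}[\rho]}{Q_{p,\lambda}[\G]}\ge(1+\Delta)\Big(\E\,w(T^{-1}(R))^{-p}\Big)^{-1/p},\qquad
\Delta=\frac{\int\rho^\lambda\Psi(D)}{\int\rho^\lambda}.
\end{equation}

\noindent{\it Proof.} Equality of the entropies gives $\int\rho^\lambda D^{1-\lambda}=\int\G^\lambda=\int\rho^\lambda$, or $\int\rho\log D=0$ when $\lambda=1$. The arithmetic-geometric mean inequality, an integration by parts and H\"older's inequality now give
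\begin{align*}
n(1+\Delta)\int\G^\lambda&=n\int\rho^\lambda D^{1/n}\le\int\rho^\lambda\Big(T'+(n-1)\frac Tr\Big)\\
&\le\lambda\int\rho^{\lambda-1}|\rho'|\,T\le\lambda I[\rho]^{1/P}\Big(\int\rho\,T^pw^{-p}\Big)^{1/p}.
\end{align*}
To justify the integration by parts, replace $T$ by $\min(T,L)$. The outer boundary term then vanishes along a sequence, because $\rho^\lambda r^{n-1}$ does. Then let $L\to\infty$. For $\rho=\G$ and $w=1$ every step is an equality. Dividing the two chains gives (\ref{tr}). \hfill$\square$

\medskip
The entropy condition can always be met by a dilation, which replaces $w$ by some $w(s\,\cdot)$. In particular, $\G$ minimizes $Q_{p,\lambda}$ among nonincreasing densities on the model.

\medskip\noindent{\bf Lemma 2.} {\it Let $\varphi\in C^1_c(\mathbb{R})$ and $w=1+\eta\varphi(\log r)$. As $\eta\downarrow0$,
\begin{equation}\label{up}
\kappa_{X_w}(p,\lambda)\le1+\eta\,\E\varphi(\log R)+O(\eta^2).
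\end{equation}
If $\lambda>1-1/n$, then also}
\begin{equation}\label{low}
\kappa_{X_w}(p,\lambda)\ge1+\eta\inf_{s\in\mathbb{R}}\E\varphi(s+\log R)-o(\eta).
\end{equation}

\noindent{\it Proof.} Testing with $\G$ gives the upper bound $(\E w(R)^P)^{1/P}$, which proves (\ref{up}).

For small $\eta$, each interval $[0,r)$ has the least perimeter among bounded open sets of its measure. For $n>1$ this holds because $wr^{n-1}$ is increasing. For $n=1$ it holds because every other such set has at least two boundary points, and $\max w\le2\min w$. The P\'olya-Szeg\H{o} argument, by the coarea formula and H\"older's inequality \cite{Ta}, therefore applies. It shows that nonincreasing rearrangement preserves $H_\lambda$ and does not increase $I$.

So we may choose nonincreasing densities $\rho_\eta$ whose normalized quotient is at most $\kappa_{X_w}+\eta^2$. Dilate them to have the entropy of $\G$, and let $T_\eta,D_\eta,\Delta_\eta$ be as in Lemma 1. By (\ref{tr}) and (\ref{up}), $\Delta_\eta=O(\eta)$. A change of variables gives
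\[
\Delta_\eta\int\G^\lambda=\int\G^\lambda\cdot\big(D_\eta^{\lambda-1}\Psi(D_\eta)\big)\circ T_\eta^{-1}.
\]
The function $D^{\lambda-1}\Psi(D)$ is bounded away from zero outside any neighborhood of $1$. Hence $f_\eta=\rho_\eta\circ T_\eta^{-1}=\G\cdot(D_\eta\circ T_\eta^{-1})$ tends to $\G$ in measure on compact subsets of $\{\G>0\}$. As $f_\eta$ is monotone, the convergence is pointwise in the interior of the support. There,
\[
T_\eta^{-1}(r)^n=\int_0^r nt^{n-1}\frac{\G(t)}{f_\eta(t)}\,dt\longrightarrow r^n ,
\]
because $\G(t)/f_\eta(t)\le\G(0)/f_\eta(r)$. By (\ref{tr}), for some numbers $s_\eta$,
\[
\kappa_{X_w}\ge1+\eta\,\E\varphi\big(s_\eta+\log T_\eta^{-1}(R)\big)-O(\eta^2).
\]
Uniform continuity of $\varphi$ gives (\ref{low}). \hfill$\square$

\medskip\noindent{\it Proof of the necessary conditions in the Theorem.} In each of (i)--(iii) we have $\lambda>1-1/n$. Suppose that $\kappa(p',\lambda')\ge\kappa(p,\lambda)$ on all the spaces of Lemma 2. Let $R'$ be the variable associated with $(p',\lambda')$, and let $\mu,\mu'$ be the laws of $\log R,\log R'$. Lemma 2 gives
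\[
\int\varphi\,d\mu'\ge\inf_s\int\varphi(s+\cdot)\,d\mu
\]
for $\varphi\in C_c^1(\mathbb{R})$, and by density for $\varphi\in C_0(\mathbb{R})$. The set of convolutions $\sigma*\mu$, with $\sigma\ge0$ of mass at most one, is convex and weak$^*$ compact. By the Hahn-Banach theorem it contains $\mu'$, and the corresponding $\sigma$ has mass one. Thus
\begin{equation}
R'=SR\quad\text{in law},
\end{equation}
with $S>0$ independent of $R$. Every finite moment of $R'$ is therefore finite for $R$. We read off the consequences.

\begin{itemize}
\item For $s>0$, the moment $\E R^{-s}$ is finite exactly when $s<n+p$. Hence $p'\le p$.
\item If $\lambda<1$, then $\E R^s$ is finite exactly when $s<p\lambda/(1-\lambda)-n$, for $s>0$. If $\lambda'\ge1$, all positive moments of $R'$ are finite. This gives (iii).
\item If $\lambda=1$, then $R$ is unbounded. So is $R'$, and hence $\lambda'\le1$.
\item If $\lambda,\lambda'>1$, rescale $R$ and $R'$ to have essential supremum $1$. Then $S\le1$, so $\mathbb{P}(R'>1-t)\le\mathbb{P}(R>1-t)$. As $t\to0$, the two sides are of order $t^{\lambda'/(\lambda'-1)}$ and $t^{\lambda/(\lambda-1)}$. Hence $\lambda'\le\lambda$.
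\end{itemize}
These are all the necessary conditions claimed. \hfill$\square$

\section{Stam and Cram\'er-Rao inequalities under changes of the parameters}

\subsection{Lowering the entropic index}

A generalized Gaussian is a mixture of generalized Gaussians of any larger index. For mixtures of Gibbs weights this is the idea of superstatistics \cite{BC}. We apply the same mixtures to an arbitrary pressure. In this subsection $p$ is fixed, and $\kappa>0$ is a finite lower bound for the constant assumed in the hypothesis.

\medskip\noindent{\bf Proposition 1.} {\it If $n/(n+1)\le\lambda\le\infty$, $\lambda'\le\lambda$, and $(p,\lambda')$ is admissible, then $\kappa_X(p,\lambda')\ge\kappa_X(p,\lambda)$.}

\medskip\noindent{\it Proof. Step 1: from $N$ to $N-k$.} Let $N\le0$ or $N\ge n+1$, let $0<k\le1$, and suppose that $N-k$ corresponds to an admissible index. Let $h$ be the pressure of a test density for that index.

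The functions $h_t=(h+\eps t)_+$ are pressures of test densities for $N$ when $0<t<t_*$. Here $t_*=\infty$ if $\eps=1$, and $t_*=\mathrm{ess\,sup}\,h$ if $\eps=-1$. Denote their integrals by $M(t),Z(t),J(t)$. Then $Z(0)<\infty$, $Z'=-|N-1|M$, and $Z(t)\to0$ as $t\to t_*$.

Let a bar denote integration against $t^{k-1}dt$ over $(0,t_*)$. By the Beta integral, $\bar M,\bar Z,\bar J$ are constant multiples of the three integrals in $\widetilde Q_{N-k}(h)$. Below, $c$ denotes positive constants depending only on $n,p,N,k$.

Put $A=Pg/n$. The hypothesis, applied to $h_t$, reads
\[
J(t)\ge c\,\kappa^PZ(t)\big(M(t)Z(t)^{-1-1/g}\big)^A .
\]
If $N\le0$ then $A<0$. If $N\ge n+1$ then $A=1+P(N-n-1)/n\ge1$. In both cases $x\mapsto x^A$ is convex, and Jensen's inequality gives
\[
\bar J\ge c\,\kappa^P\bar Z\,(Y/\bar Z)^A,\qquad Y=\int_0^{t_*}t^{k-1}MZ^{-1/g}\,dt .
\]
We may assume $\bar J<\infty$, and then $Y<\infty$. Inserting this bound in (\ref{Qt}),
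\begin{equation}\label{s1}
\widetilde Q_{N-k}(h)^n\ge c\,\kappa^n\,Y^g\bar Z^{1-k}\bar M^{k-g}.
\end{equation}

Let $\tau$ be a random variable with $\mathbb{P}(\tau>t)=Z(t)/Z(0)$. Define $U>0$ by $(1+\eps U)^{-g}=Z(\tau)/Z(0)$. The right side is uniformly distributed, so the law of $U$ does not depend on $h$. We have
\[
\bar M=\frac{Z(0)\,\E\tau^{k-1}}{|N-1|},\qquad
\bar Z=\frac{Z(0)\,\E\tau^k}{k},\qquad
Y=\frac{Z(0)^{1-1/g}\,\E[\tau^{k-1}(1+\eps U)]}{|N-1|}.
\]
Put $\theta=\E[\tau^{k-1}U]/\E\tau^{k-1}$. H\"older's inequality gives $\E U^k\le(\E[\tau^{k-1}U])^k(\E\tau^k)^{1-k}$. The powers of $Z(0)$ in (\ref{s1}) cancel, and we obtain
\begin{align*}
\widetilde Q_{N-k}(h)^n&\ge c\,\kappa^n(1+\eps\theta)^g(\E\tau^{k-1})^k(\E\tau^k)^{1-k}\\
&\ge c\,\kappa^n(1+\eps\theta)^g\,\theta^{-k}\,\E U^k .
\end{align*}
The function $(1+\eps\theta)^g\theta^{-k}$ is smallest at $\theta=k/|g-k|$.

For $h_0$ on the model we have $Z(t)=Z(0)(1+\eps t)_+^{-g}$. Hence $U=\tau$, the quantity $MZ^{-1-1/g}$ is constant, and $\theta=\E U^k/\E U^{k-1}=k/|g-k|$. Every inequality above is then an equality with $\kappa=1$. This identifies the constants and proves $\widetilde Q_{N-k}(h)\ge\kappa\,\widetilde Q_{N-k}(h_0)$.

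Iterating proves the proposition for $1<\lambda'\le\lambda\le\infty$ and for $\lambda'\le\lambda<1$. In the second case we first descend to $N=\max(N',n+1)$, where $N'=1/(1-\lambda')\ge n$, and then take at most one more step.

\medskip\noindent{\it Step 2: from $\lambda>1$ to $\lambda'=1$.} A test density $\rho$ of index $1$ is bounded, so it is a test density of every larger finite index. If its Fisher information is finite, dominated convergence gives $Q_{p,\lambda''}[\rho]\to Q_{p,1}[\rho]$ as $\lambda''\downarrow1$. The model values converge too. Now apply Step 1.

\medskip\noindent{\it Step 3: from $\lambda=1$ to $\lambda'<1$.} Now $N=1/(1-\lambda')\ge n$ and $g>0$. Let $h$ be a pressure for $\lambda'$. The quotients are invariant under $(d,\nu)\mapsto(sd,s^n\nu)$. Using this and multiplying $h$ by a constant, we may assume that $M$ and $Z$ have the same values as for $h_0$. We must show $J\ge\kappa^PJ_0$, where the subscript $0$ refers to the model.

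Put $\Xi(t)=\int e^{-th}$ and $K(t)=\int|\nabla h|^Pe^{-th}$. The density $e^{-th}/\Xi(t)$ has entropy $H(t)=\log\Xi-t\Xi'/\Xi$. On the model, $\Xi_0(t)\propto e^{-t}t^{-n/p}$ and $K_0/\Xi_0\propto1/t$. Since $M=M_0$, the relation
\[
\int_0^ts^{N-1}\Xi(s)\,ds=\int_0^{T(t)}s^{N-1}\Xi_0(s)\,ds
\]
defines an increasing diffeomorphism $T$ of $(0,\infty)$. Let $\pi$ be the probability measure proportional to $t^{N-1}\Xi(t)\,dt/T(t)$. Under $\pi$, the variable $T$ has the Gamma law with mean $g$. Also $\int(T/t)\,d\pi=Z/Z_0=1$.

Compare the hypothesis for $e^{-th}$ with the model equality at the parameter $T(t)$. Integrating against $t^{N-1}dt$ gives
\[
\frac J{J_0}\ge\kappa^P\int e^{PW/n}d\pi,\qquad W=n\log\frac Tt-H(t)+H_0(T).
\]
Use $t^{N-1}\Xi(t)=T^{N-1}\Xi_0(T)T'$ and then $-\log x\ge1-x$:
\begin{align*}
W&=-(N-n)\log\frac Tt-\log\frac{tT'}T+\frac{t\Xi'}\Xi+T+\frac np\\
&\ge(N-n)\Big(1-\frac Tt\Big)+(T-g)+t\Big(\log\frac{t^N\Xi}T\Big)' .
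\end{align*}
The first two terms have $\pi$-mean zero. The integral of the third over $[t_1,t_2]$ is a positive constant times $[t^N\Xi/T]_{t_1}^{t_2}$. The value at $t_2$ is positive. The value at $t_1$ tends to zero along a sequence $t_1\to0$, since $t^{N-1}\Xi/T$ is integrable. Applying $e^x\ge1+x$ on these intervals gives $\int e^{PW/n}d\pi\ge1$. \hfill$\square$

\subsection{Lowering the moment exponent}

\noindent{\bf Proposition 2.} {\it If $1<\lambda\le\infty$ and $1<p'\le p<\infty$, then $\kappa_X(p',\lambda)\ge\kappa_X(p,\lambda)$.}

\medskip
The idea is that a minimizing sequence satisfies an approximate Euler-Lagrange equation. By Proposition 1 it also satisfies all the inequalities of lower index, with the same constant. Together these bound all its moments by those of the model, through an iteration in the spirit of Moser \cite{Mo}. No minimizer needs to exist.

\medskip\noindent{\it Proof.} Write $b=1-N\ge1$, $\ell=b+n/p$ and $a=b/\ell$, and denote the pressure by $u$. Then $M=\int u^{b-1}$, $Z=\int u^b$, and
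\begin{equation}\label{Qb}
\widetilde Q_{1-b}(u)=J^{1/P}M^{\ell/n}Z^{-(n+b-1)/n}=(J/M)^{1/P}M^{1+b/n}Z^{-(n+b-1)/n}.
\end{equation}
Let $\Lambda(P)$ be the infimum of (\ref{Qb}) on $X$. It is finite, and by H\"older's inequality it is nondecreasing in $P$. For small $\delta>0$, let $p_\delta>p$ be conjugate to $P_\delta=P/(1+\delta)$. We shall prove
\begin{equation}\label{goal}
\kappa_X(p_\delta,\lambda)\le(1+C\delta^2)\,\kappa_X(p,\lambda),
\end{equation}
with $C$ uniform for $p$ in compact subsets of $(1,\infty)$. Applying (\ref{goal}) $j$ times with $\delta$ of order $1/j$, and letting $j\to\infty$, proves the proposition. If $\Lambda(P)=0$ then (\ref{goal}) is clear, so assume $\Lambda(P)>0$.

Take a minimizing sequence $u_i$, scaled so that $Z/M=a$. Let $\alpha_i,\beta_i,\gamma_i$ be the laws of $u_i$ under the probability measures
\[
u_i^{b-1}\nu/M,\qquad u_i^b\,\nu/Z,\qquad|\nabla u_i|^Pu_i^{b-1}\nu/J
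\]
on $\{u_i>0\}$. Thus $d\beta_i=(u/a)\,d\alpha_i$. Pass to a subsequence along which $\beta_i\to\beta$ and $\gamma_i\to\gamma$ weakly on $[0,\infty]$. Since $\beta_i[0,t]\le t/a$, the measure $\beta$ has no atom at $0$. Put $z_m=\int u^md\beta$ and $y_m=\int u^md\gamma$.

For the model pressure $1-r^p$, the three laws $\alpha^0,\beta^0,\gamma^0$ are Beta laws with parameters $(b,n/p)$, $(b+1,n/p)$ and $(b,n/p+1)$. In particular $Z/M=a$ there too. In Pochhammer notation,
\[
z_m^0=\frac{(b+1)_m}{(\ell+1)_m},\qquad y^0_m=\frac{(b)_m}{(\ell+1)_m}.
\]
Write $\hat z_m=z_m/z_m^0$ and $\hat y_m=y_m/y_m^0$.

\medskip\noindent{\it Step 1: the first variation.} Fix an integer $m\ge1$ and a level $L>0$ with $\nu\{u_i=L\}=0$ for all $i$. This excludes only countably many $L$. Let $\chi(u)=\min(u,L)^m$.

The function $s\mapsto\log\widetilde Q_{1-b}\big(u_i(1+s\chi(u_i))\big)$ has second derivative bounded near $0$, uniformly in $i$, because $\chi$ and $u\chi'$ are bounded. Since $u_i$ is minimizing, its first derivative at $0$ tends to zero. Computing that derivative and passing to the limit, with lower semicontinuity for the second term, we get
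\begin{equation}\label{EL}
\Big(1+\frac{b-1}P\Big)\int\chi\,d\gamma+m\int_{[0,L)}u^md\gamma
\le\frac bn\int\Big[(n+b-1)\chi-(b-1)\frac\chi u\Big]d\beta .
\end{equation}

\noindent{\it Step 2: the inequality of lower index.} Define $\psi(u)$ by $\psi^{b+m}=u^b\chi(u)$. Then $\min(u,L)\le\psi\le u$ and $0\le\psi'\le\psi/u$. For $v=\psi(u_i)$ it follows that
\[
\int|\nabla v|^Pv^{b+m-1}\le J\int\chi\,d\gamma_i,\qquad \int v^{b+m}=Z\int\chi\,d\beta_i,
\]
\[
\int v^{b+m-1}\le Z\int\min(u,L)^{m-1}d\beta_i .
\]
By Proposition 1, the inequality with $b+m$ in place of $b$ holds with constant $\kappa_X(p,\lambda)$. We apply it to $v$, let $i\to\infty$, and cancel this constant against the limit of the normalized quotient of $u_i$. The result is
\begin{equation}\label{hi}
\frac{\int\chi\,d\gamma}{y_m^0}\ge\Big(\frac{\int\chi\,d\beta}{z_m^0}\Big)^{B_m}\Big(\frac{\int\min(u,L)^{m-1}d\beta}{z_{m-1}^0}\Big)^{-A_m},
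\end{equation}
where $A_m=P(\ell+m)/n$ and $B_m=P(n+b+m-1)/n$. Note that $B_m>1$ and $B_m-A_m=1-P/n$.

\medskip\noindent{\it Step 3: induction on $m$.} We claim that $\hat z_m\le1$ and $\hat y_m\le1$ for all $m\ge1$. We have $\hat z_0=1$. Assume $\hat z_{m-1}\le1$.

By (\ref{EL}), $\int\chi\,d\gamma$ is at most a constant times $\int\chi\,d\beta$. As $B_m>1$, (\ref{hi}) then bounds both integrals uniformly in $L$. So $z_m$ and $y_m$ are finite, and neither measure charges $\infty$.

Let $L\to\infty$. The limit of (\ref{EL}) is an equality for the model moments, as one checks from their formulas. With $\xi=\hat z_m/\hat z_{m-1}$, it can therefore be written
\begin{equation}\label{rec}
\hat y_m\le\hat z_{m-1}\big(1+c_m(\xi-1)\big),\qquad c_m=\frac{(n+b-1)(b+m)}{n\,(m+1+(b-1)/P)} .
\end{equation}
The limit of (\ref{hi}) gives
\[
\hat y_m\ge\hat z_{m-1}^{\,1-P/n}\xi^{B_m}\ge\hat z_{m-1}\big(1+B_m(\xi-1)\big).
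\]
Now $B_m>c_m$, because $P(m+1)+b-1>b+m$. The two bounds force $\xi\le1$. Hence $\hat z_m\le1$, and (\ref{rec}) gives $\hat y_m\le1$. This proves the claim.

It follows that $\beta$ and $\gamma$ are supported in $[0,1]$. The power series of $(1-u)^{-\delta}$ has positive coefficients, so
\begin{equation}\label{cmp}
\int(1-u)^{-\delta}d\gamma\le\int(1-u)^{-\delta}d\gamma^0 .
\end{equation}

\noindent{\it Step 4: changing the exponent.} Let $f(u)=(1-u)_++\eta$ with $\eta>0$. H\"older's inequality in the second form of (\ref{Qb}) gives
\[
\Lambda(P_\delta)\le\widetilde Q_{1-b}(u_i)\Big(\int f^{-\delta}d\gamma_i\Big)^{1/P}\Big(\int f\,d\alpha_i\Big)^{\delta/P}.
\]
Moreover,
\[
\int f\,d\alpha_i=\eta+1-a+a\int(1-1/u)_+\,d\beta_i\longrightarrow\eta+1-a .
\]
Let $i\to\infty$ and then $\eta\to0$. Put $V=(1-u)/(1-a)$, so that $d\gamma^0=V\,d\alpha^0$. By (\ref{cmp}),
\begin{equation}\label{last}
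\Lambda(P_\delta)\le\Lambda(P)\Big(\int V^{1-\delta}d\alpha^0\Big)^{1/P}.
\end{equation}

Let $F(P,t)$ be the value of (\ref{Qb}) at $(1-r^t)_+$ on the model. It is a product of powers of Beta integrals and is smooth in $(P,t)$. Since $|\nabla(1-r^p)|^P$ is proportional to $V$,
\[
\frac{F(P_\delta,p)}{F(P,p)}=\Big(\int V^{1/(1+\delta)}d\alpha^0\Big)^{(1+\delta)/P}.
\]
This ratio and the last factor of (\ref{last}) both equal $1-(\delta/P)\int V\log V\,d\alpha^0+O(\delta^2)$.

By Lemma 1, $F(P_\delta,\cdot)$ is smallest at $p_\delta$. For $b=1$ this follows by letting $b\downarrow1$. Hence $F(P_\delta,p)=F(P_\delta,p_\delta)(1+O(\delta^2))$. All error terms are locally uniform in $p$, and (\ref{last}) becomes
\[
\frac{\Lambda(P_\delta)}{F(P_\delta,p_\delta)}\le(1+C\delta^2)\frac{\Lambda(P)}{F(P,p)},
\]
which is (\ref{goal}). \hfill$\square$

\medskip
For $1<\lambda\le\infty$, $p'\le p$ and $\lambda'\le\lambda$, the two propositions give
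\[
\kappa_X(p,\lambda)\le\kappa_X(p',\lambda)\le\kappa_X(p',\lambda').
\]
Proposition 1 gives the implication in (ii). Together with Section 3, this completes the proof of the Theorem.

\subsection{The relative $q$-entropy as a remainder}

The moment-entropy and Cram\'er-Rao inequalities need a substitute for $|x|$. Let $r:X\to[0,\infty)$ be a Borel function with $\nu\{r<t\}\le v\,\nu_0[0,t)$ for some constant $v$ and all $t>0$.

\medskip\noindent{\bf Corollary.} {\it Suppose that $\kappa_X(p_0,\lambda_0)\ge\kappa$ for one pair with $1<\lambda_0\le\infty$. Let $(p,\lambda)$ be admissible, with $p\le p_0$, $\lambda\le\lambda_0$ and $\lambda$ finite. Let $\rho$ be a test density for which $\sigma^p=\int r^p\rho\,d\nu\big/\int r^p\G\,d\nu_0$ is positive and finite. Let $\G_\sigma$ be the probability density on $X$ proportional to $\G(r/\sigma)$. Then, with $\vartheta=\lambda-1+1/n$,}
\begin{equation}\label{me}
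\lambda\,\mathcal{R}_\lambda[\rho\Vert\G_\sigma]\le H_\lambda[\G]+\log(v\sigma^n)-H_\lambda[\rho],
\end{equation}
\begin{equation}\label{cr}
\Big(\frac{I[\rho]}{I[\G]}\Big)^{1/P}(v\sigma^n)^{\vartheta}\ge\kappa\,\exp\big(\vartheta\lambda\,\mathcal{R}_\lambda[\rho\Vert\G_\sigma]\big).
\end{equation}

\noindent{\it Proof.} Inequality (\ref{me}) follows by the argument of \cite{LYZ}. Put $f=\G(r/\sigma)$. For $\lambda\neq1$, since $\mathcal{R}_\lambda$ ignores the normalization of its second argument,
\[
\lambda\mathcal{R}_\lambda=\frac\lambda{1-\lambda}\log\int\rho f^{\lambda-1}+\log\int f^\lambda-H_\lambda[\rho].
\]
The choice of $\sigma$ gives $\int\rho f^{\lambda-1}\ge\int\G^\lambda$, with equality if $\lambda<1$. The volume bound gives $\int f^\lambda\le v\sigma^n\int\G^\lambda$. These two facts prove (\ref{me}). For $\lambda=1$, use $\int\rho\log f=\int\G\log\G$ and $\int f\le v\sigma^n$ instead. Finally, $\kappa_X(p,\lambda)\ge\kappa$ by the Theorem, and combining this with (\ref{me}) gives (\ref{cr}). \hfill$\square$

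\medskip
By (\ref{Tq}), these are upper bounds for the relative $q$-entropy $\mathcal{T}_\lambda[\rho\Vert\G_\sigma]$, the second one when $\vartheta>0$. On $\mathbb{R}$, with $n=v=\kappa=1$ and $r=|x|$, dropping the remainders gives inequalities (43) and (59) of \cite{K} for $1<p<\infty$. Both are equalities for $\G$ on the model, so the constants cannot be improved.

\section{Conclusions and outlook}

We have shown that the inequalities supporting the relative $q$-entropy need not be verified one index at a time, nor derived from a curvature bound. One Stam inequality with $\lambda>1$ yields, with no loss, all those with smaller $p$ and $\lambda$, and no others in the family. In the extreme case, the sharp Saint-Venant inequality for the $P$-torsion yields the sharp $L^{P'}$ logarithmic Sobolev inequality for all $P'\ge P$. It also yields the sharp $L^{P'}$ Sobolev inequality for $P\le P'<n$.

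These hypotheses are strictly weaker than isoperimetry. For $\lambda>1$ and $p''>p$, part (i) and a rescaling give a half-line with $\kappa(p,\lambda)=1>\kappa(p'',\lambda)$. The Euclidean isoperimetric inequality fails on it, since otherwise symmetrization would make every constant at least $1$.

The shift $N\mapsto N-k$ of Section 4 is a M\"obius transformation of the entropic index, of the general kind envisaged in \cite{K}. For the Stam inequalities it is not an invariance. It acts in one direction only, and no two distinct pairs with finite indices above $1$ are equivalent.

Our classification is incomplete when the hypothesis has index $\lambda\le1$. There we have not proved any implication with $p'<p$, or any implication from an index below $n/(n+1)$. We have also not treated $p=1$ or $p=\infty$. We conjecture that the conditions in (iii) are sufficient. If so, a heavy-tailed Stam inequality would imply some inequalities of larger index, provided that $p$ is lowered enough.

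\end{document}
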